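\documentclass[a4paper]{amsart}
\usepackage{times}
\usepackage[T1]{fontenc}
\usepackage{amssymb, amsthm, amsmath}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Qq}{\mathbb{Q}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\CO}{\mathcal{O}}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\ac}{\mathrm{ac}}
\DeclareMathOperator{\ch}{char}
\renewcommand{\phi}{\varphi}

\title[Shelah's conjecture and strongly dependent fields]{A direct proof that Shelah's conjecture classifies strongly dependent fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

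\begin{document}

\begin{abstract}
Halevi, Hasson and Jahnke showed that Shelah's conjecture on strongly dependent fields is equivalent to an explicit classification of these fields. We give a direct proof. It needs neither the classification of strongly dependent ordered abelian groups, nor canonical ($p$-)henselian valuations, nor an analysis of types and indiscernible sequences in henselian fields.
\end{abstract}

\maketitle

\section{Introduction}

A model theoretic restriction on a field often determines its algebraic structure. Infinite $\omega$-stable fields are algebraically closed by a theorem of Macintyre \cite{Mac}, and Cherlin and Shelah \cite{ChSh} reached the same conclusion from superstability. Among dependent theories the role of superstability is played by strong dependence, for which Shelah \cite[Conjecture 5.34]{Sh863} proposed a corresponding statement. Its usual form is:

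\begin{conjecture}\label{Shelah}
If $K$ is an infinite strongly dependent field, then $K$ is algebraically closed, is real closed, or carries a non-trivial henselian valuation.
\end{conjecture}

Halevi, Hasson and Jahnke \cite{HHJ} proved that this conjecture is equivalent to a full classification of strongly dependent fields (Theorem \ref{T:main} below). Their deduction is brief, but it stands on three substantial pieces of work.

The first is the theorem of \cite{HaHa} that naming a henselian valuation preserves strong dependence. It uses the classification of strongly dependent ordered abelian groups, hence quantifier elimination for ordered abelian groups \cite{ClHa}. Through \cite{Jah}, it also uses the definability of the canonical $p$-henselian valuation \cite{JaKo}. The second is a transfer principle, assembled from the quantifier elimination of \cite{HaHaQE}, Delon's description of types \cite{Del} and \cite[Claim 1.17]{Sh863}. The third is Johnson's study of the defect \cite[\S4.3]{JohnThesis}. Later papers compute the burden in the transfer principle \cite{Sin, Tou} and extend the conjectural classification to dependent fields \cite{AnJa}.

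This note proves the equivalence without quoting any of the three. The first is replaced by two short arguments. A single polynomial equation defines the valuation externally (Lemma \ref{L:external}), and where this does not apply, one elementary elimination step recovers the value group from its quotients (Proposition \ref{P:down}). For the second, we expand each irreducible polynomial about the mean of its roots, where no cancellation can occur (Lemma \ref{L:clean}). The transfer then amounts to choosing the nearest of finitely many points (Proposition \ref{P:up}). For the third, Johnson's argument is already short, and we include it (Proposition \ref{P:core}).

Beyond basic model theory and valuation theory, the results used in the proof are stated as Facts. The only restriction on strongly dependent fields that we import is Fact \ref{F:KSW}.

\section{Background}

Fields and ordered abelian groups carry no extra structure unless we say so. A structure is \emph{strongly dependent} if the following holds in a monster model of its theory: given mutually indiscernible sequences $(I_i)_{i<\omega}$ and a finite tuple $c$, all but finitely many $I_i$ are indiscernible over $c$.

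A \emph{pattern} (or ict-pattern) of depth $\kappa$ consists of formulas $\phi_i(x,y_i)$ and parameters $b_{ij}$, for $i<\kappa$ and $j\in\Zz$, such that every path $\eta:\kappa\to\Zz$ is realized. This means that some $c$ satisfies
\[
\phi_i(c,b_{ij})\iff j=\eta(i)\qquad\text{for all } i,j.
\]
By Ramsey's theorem and compactness, the rows $(b_{ij})_j$ can be taken mutually indiscernible, in any given expansion of the structure.

\begin{fact}[{\cite[Chapter 4]{Sim}, \cite{DGL}}]\label{F:basic}
A structure is strongly dependent if and only if there is no pattern of depth $\omega$, and it suffices to consider a single variable $x$. Strong dependence passes to interpretable structures and to the disjoint union of two structures. Algebraically closed fields, o-minimal structures and local fields of characteristic $0$ are strongly dependent, and even have finite dp-rank.
\end{fact}

Here the local fields of characteristic $0$ are $\Rr$, $\mathbb C$ and the finite extensions of the fields $\Qq_p$. The trace on $\CM$ of a set definable in an elementary extension is called \emph{externally definable}, and $\CM^{sh}$ is obtained from $\CM$ by naming all such sets.

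\begin{fact}[{\cite{Sh783}, \cite[Observation 3.8]{OnUs}}]\label{F:sh}
If $\CM$ is strongly dependent, then so is $\CM^{sh}$.
\end{fact}

For instance, a convex subgroup $\Delta$ of an ordered abelian group $\Gamma$ is externally definable. So if $\Gamma$ is strongly dependent, then $\Delta$ and $\Gamma/\Delta$ are too.

\begin{fact}[{\cite[Proof of Claim 5.40]{Sh863}, \cite[Corollary 4.4]{KSW}}]\label{F:KSW}
An infinite strongly dependent field of characteristic $p>0$ is perfect and has no finite extension of degree divisible by $p$.
\end{fact}

Our reference for valuation theory is \cite{EnPr}. We write $\CO_v$, $\mm_v$, $vK$ and $Kv$ for the valuation ring, maximal ideal, value group and residue field of $(K,v)$, and $p$ for the characteristic of $Kv$. Valuations may be trivial. A composition of two valuations is henselian if and only if both are. If $v$ is henselian and $L/K$ is finite, then by Ostrowski's lemma $[L:K]=d\,(vL:vK)[Lv:Kv]$, where the \emph{defect} $d$ is $1$ if $p=0$ and a power of $p$ otherwise. If $d=1$ for all $L$, then $v$ is \emph{defectless}. A valued field with no proper immediate extension is \emph{maximal}.

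\begin{fact}\label{F:Kap}
Let $(K,v)$ be a valued field.
\begin{enumerate}
\item If every pseudo-Cauchy sequence in $K$ has a pseudo-limit in $K$, then $K$ is maximal \cite[Theorem 4]{Kap}, and hence henselian and defectless \cite[\S31]{War}.
\item Suppose that $p=0$, or that $vK$ is $p$-divisible and $Kv$ has no finite extension of degree divisible by $p$. Then $K$ has a unique maximal immediate extension, up to isomorphism of valued fields over $K$ (\cite[Theorem 5]{Kap}; see \cite{KPR} for this form of the hypothesis).
\end{enumerate}
\end{fact}

For brevity, call $(K,v)$ \emph{coprime} if it is henselian and the degree of every irreducible polynomial over $K$ is a unit of $\CO_v$. (These are the algebraically maximal Kaplansky fields; see \cite[Proposition 3.1]{Kuh18}.) The condition is first order. It passes to relatively algebraically closed subfields, because irreducible polynomials over such a subfield stay irreducible over $K$.

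If $p=0$, coprime just means henselian. If $(K,v)$ is coprime and $p>0$, then every $X^p-a$ is reducible, so has a root. Thus $K$ and $Kv$ are perfect and $vK$ is $p$-divisible. It follows that $K$ has no finite extension of degree divisible by $p$, and by lifting polynomials neither does $Kv$. Whatever $p$ is, a coprime field is therefore defectless and satisfies the hypothesis of Fact \ref{F:Kap}(2). Moreover, its group $1+\mm_v$ is divisible, using Hensel's lemma for the primes other than $p$.

Finally, let $(K,v)$ be henselian with $p>0$. When $\ch K=p$ we read $[-v(p),v(p)]$ as all of $vK$. This interval generates a convex subgroup $\Delta$. Let $w$ be the coarsening of $v$ with value group $vK/\Delta$. The \emph{core} of $(K,v)$ is the field $F=Kw$ with the induced valuation $\bar v$, which has value group $\Delta$ and residue field $Kv$.

\begin{remark}\label{R:core}
If the core is coprime, then $v$ is defectless and $[-v(p),v(p)]\subseteq p(vK)$. The converse holds when $Kv$ is algebraically closed.

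Indeed, $w$ is trivial or has residue characteristic $0$, so it is defectless. The defect is multiplicative in a composition and finite extensions of $F$ lift to $K$, so $v$ is defectless if and only if $\bar v$ is. The inclusion says exactly that $\Delta$ is $p$-divisible. This gives the first assertion. In the converse, the degree of a finite extension of $F$ equals its ramification index, which is prime to $p$.
\end{remark}

\section{Strongly dependent fields}

Conjecture \ref{Shelah} has been proved by Johnson for fields of finite dp-rank \cite{JohnVI}, and by Johnson and Ye for stable fields \cite{JoYe}. The classification proposed in \cite{HHJ} is modelled on Johnson's classification of dp-minimal fields \cite[Theorem 9.7.2]{JohnThesis}. Finite fields are tacitly excluded there, and we make this explicit.

\begin{conjecture}\label{NewConj}
The infinite strongly dependent fields are exactly the perfect fields $K$ having a valuation $v$ with the following properties:
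\begin{enumerate}
\item $v$ is henselian;
\item $v$ is defectless;
\item $Kv$ is algebraically closed of positive characteristic, or has the theory of a local field of characteristic $0$;
\item $vK$ is strongly dependent;
\item $[-v(p),v(p)]\subseteq p(vK)$ whenever $p=\ch Kv>0$.
\end{enumerate}
\end{conjecture}

\begin{theorem}[Halevi--Hasson--Jahnke]\label{T:main}
Conjectures \ref{Shelah} and \ref{NewConj} are equivalent.
\end{theorem}

One direction is quick. Assume Conjecture \ref{NewConj}, and let $K$ be infinite and strongly dependent, with $v$ as above. If $v$ is non-trivial we are done. Otherwise $K$ is algebraically closed, real closed, or has the theory of a finite extension of some $\Qq_p$. In such an extension the formula $\exists y\,(y^n-y=px^n)$ defines the valuation ring once $n$ exceeds the ramification index. So it defines a non-trivial henselian valuation ring in $K$ as well.

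For the other direction we first show, unconditionally, that (1)--(5) imply strong dependence. An \emph{angular component} is a homomorphism $\ac:K^\times\to (Kv)^\times$ which agrees with the residue map on $\CO_v^\times$; we put $\ac(0)=0$. One always exists after passing to an elementary extension \cite[Corollary 5.18]{vdD}. Given $(K,v,\ac)$, let $R$ be the disjoint union of the ordered group $vK$, with $\infty$ adjoined, and the field $Kv$. Put
\[
\rho(x)=(v(x),\ac(x)).
\]
Then $\rho$ is multiplicative and maps $K^\times$ onto $vK\times (Kv)^\times$. Let $(\gamma,r)\oplus(\delta,s)$ be $(\gamma,r+s)$ if $\gamma=\delta$, and otherwise the pair with the smaller first coordinate. This operation is associative and definable in $R$.

Call a sum $x_1+\dots+x_n$ \emph{clean} if its value is $\min_i v(x_i)$. Dividing by a term of least value, we see that a sum is not clean exactly when $\bigoplus_i\rho(x_i)=(\gamma,0)$ for some $\gamma\ne\infty$, and that a clean sum satisfies
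\[
\rho(x_1+\dots+x_n)=\rho(x_1)\oplus\dots\oplus\rho(x_n).
\]
So the $\rho(x_i)$ determine, definably in $R$, whether the sum is clean and, if it is, its image under $\rho$.

We need two sources of clean sums. The second combines the classical device of averaging conjugates (see \cite{Ax70}) with the idea of expanding a polynomial about a root of one of its derivatives (see \cite{Fle}).

\begin{lemma}\label{L:clean}
Let $(K,v)$ be coprime and let $c\in K$.
\begin{enumerate}
\item If $a,d\in K$ and $v(c-d)\ge v(c-a)$, then the sum $c-a=(c-d)+(d-a)$ is clean.
\item Let $g\in K[X]$ be monic and irreducible, let $a\in K$ be the mean of its roots, and write $g=\sum_k g_k(X-a)^k$. Then the sum $g(c)=\sum_k g_k(c-a)^k$ is clean.
\end{enumerate}
\end{lemma}
\begin{proof}
In (1), both terms have value at least $v(c-a)$.

For (2), let $\alpha_1,\dots,\alpha_n$ be the roots of $g$. By henselianity the conjugates $c-\alpha_i$ have a common value $\delta$. As $n$ is a unit, their mean $c-a$ has value at least $\delta$, and hence so does each $a-\alpha_i$. On expanding $g(c)=\prod_i\big((c-a)+(a-\alpha_i)\big)$, every term therefore has value at least $n\delta=v(g(c))$.
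\end{proof}

The next statement is known: see \cite{Pas, Kuh94, Bel, HaHaQE} for the elimination of field quantifiers, and \cite{Del, Sin} for the reduction to linear polynomials. Lemma \ref{L:clean} gives that reduction at once, and it also finishes the embedding argument, whose first three steps are the usual ones.

\begin{lemma}\label{L:linear}
Let $(K,v,\ac)$ be coprime and $\aleph_1$-saturated. Every subset of $K$ definable with parameters in the language of rings has a definition
\[
\theta\big(\rho(x-a_1),\dots,\rho(x-a_m),e\big),
\]
where $\theta$ is a formula of $R$, the $a_i$ lie in $K$, and $e$ is a tuple from $R$.
\end{lemma}
\begin{proof}
It suffices to show that every ring formula in variables $\bar x$ is equivalent to a formula of $R$ applied to terms $\rho(h(\bar x))$ with $h\in\Zz[\bar X]$. We can then substitute the parameters, factor the resulting polynomials in one variable, and apply Lemma \ref{L:clean}(2) to each factor.

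Consider the isomorphisms $f$ between countable subfields of $K$ for which $\rho(x)\mapsto\rho(f(x))$ is a partial elementary map of $R$. By compactness, it is enough to show that they form a back-and-forth system. Given such an $f$, let $L$ be any countable elementary substructure of $(K,v,\ac)$ containing its domain. Extend the partial elementary map to an elementary embedding $\sigma$ of $(vL,Lv)$ into $R$. By Zorn's lemma, extend $f$ to an embedding $f:E\to K$ with $E\subseteq L$ which is maximal subject to $\rho f=\sigma\rho$. We show that $E=L$.

In Steps 1 and 2 we use the following observation. Let $n\le\infty$, and let $b\in L$ and $b'\in K$ be non-zero with $\rho(b')=\sigma\rho(b)$. Suppose that all finite sums $\sum_{i<n}e_ib^i$ with $e_i\in E$ are clean. If $n<\infty$, suppose also that $g(b)=g^f(b')=0$ for some monic $g\in E[X]$ of degree $n$. Then the sums $\sum_{i<n} f(e_i)(b')^i$ are clean as well, with the corresponding images under $\rho$. In particular $b$ and $b'$ both have degree $n$, over $E$ and $f(E)$ respectively. So $b\mapsto b'$ extends $f$ to $E(b)$ preserving $\rho f=\sigma\rho$, and maximality gives $b\in E$.

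\emph{Step 1: $Ev=Lv$.} Otherwise some $\beta\in Lv\setminus Ev$ is transcendental over $Ev$, or separable algebraic over it, or a $p$-th root of one of its elements. Let $n$ be the degree of $\beta$. In the first case take any lifts $b,b'$ of $\beta,\sigma\beta$. In the second, lift the minimal polynomial of $\beta$ to $g$ and obtain $b,b'$ from Hensel's lemma. In the third, lift it to $g=X^p-e$ and take $p$-th roots of $e$ and $f(e)$. The sums are clean because the $\beta^i$ with $i<n$ are linearly independent over $Ev$. So $b\in E$, a contradiction.

\emph{Step 2: $vE=vL$.} Otherwise some $\gamma\in vL$ has infinite or prime order $n$ modulo $vE$. Choose $b,b'$ with $\rho(b)=(\gamma,1)$ and $\rho(b')=(\sigma\gamma,1)$. If $n$ is prime, Step 1 provides $e\in E$ with $\rho(e)=(n\gamma,1)$, and by divisibility of $1+\mm_v$ we can arrange $b^n=e$ and $(b')^n=f(e)$. The sums are clean because their non-zero terms have distinct values. Again $b\in E$, a contradiction.

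\emph{Step 3: $E$ is relatively algebraically closed in $L$.} Let $E'$ be the relative algebraic closure of $f(E)$ in $K$. It is immediate over $f(E)$, by Steps 1 and 2 and because $\sigma$ is elementary. As $L/E$ is immediate, Fact \ref{F:Kap}(2) extends $f$ to a valued field embedding of $L$ into a maximal immediate extension of $E'$. Since $E'$ is coprime, it has no proper immediate algebraic extension. So the elements of $L$ algebraic over $E$ are sent into $E'\subseteq K$. The equation $\rho f=\sigma\rho$ persists for them because $L^\times\subseteq E^\times(1+\mm_v)$. By maximality they lie in $E$.

\emph{Step 4: $E=L$.} Suppose that $c\in L\setminus E$, and consider the conditions
\[
\rho(x-f(a))=\sigma\rho(c-a)\qquad(a\in E).
\]
Each is satisfiable. Among finitely many of them, one with $v(c-a)$ largest implies the others, by Lemma \ref{L:clean}(1). So some $c'\in K$ satisfies them all. A monic irreducible $g\in E[X]$ is irreducible over $L$ by Step 3, and the mean of its roots lies in $E$. Hence Lemma \ref{L:clean}(2) gives $\rho(g^f(c'))=\sigma\rho(g(c))$. Thus $c\mapsto c'$ extends $f$ to $E(c)$ preserving $\rho f=\sigma\rho$, contrary to maximality.
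\end{proof}

The following transfer principle goes back to Shelah \cite[Claim 1.17]{Sh863}. Moving a pattern into the value group and residue field by a change of centre is also the strategy of \cite{Che, ChSi, Sin, Tou}. Here we apply compactness first. Only finitely many centres then remain, and we can simply take the nearest.

\begin{proposition}\label{P:up}
Let $(K,v)$ be coprime. If $vK$ and $Kv$ are strongly dependent, then so is $K$.
\end{proposition}
\begin{proof}
We may assume that $(K,v,\ac)$ is a monster model. Suppose that the field $K$ has a pattern of depth $\omega$ in one variable, and take its rows indiscernible in $(K,v,\ac)$. In Lemma \ref{L:linear} one formula $\theta_i$ then serves the whole of row $i$. So the pattern has the form
\[
\theta_i\big(\rho(x-\bar a_{ij}),e_{ij}\big),
\]
where $\bar a_{ij}$ is a tuple from $K$ and $\rho$ is applied coordinatewise. Extracting once more, we may assume that the rows $(\bar a_{ij},e_{ij})_{j\in\Zz}$ are mutually indiscernible. Let $c$ realize the constant path $0$. Define formulas of $R$ by
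\[
\psi_i(z;\bar u,y):=\theta_i(z\oplus u_1,\dots,z\oplus u_{m_i},y).
\]
As $R$ is strongly dependent, neither the $\psi_i$ with $i$ even nor those with $i$ odd form a pattern. By compactness there is an $N$ with the following property. If $S$ is the set of even, or of odd, numbers below $N$, then no choice of $N$ columns of parameters for $(\psi_i)_{i\in S}$ has all its paths realized.

Among the finitely many coordinates of the $\bar a_{ij}$ with $i<N$ and $|j|<N$, choose $d$ with $v(c-d)$ largest. Take the set $S$ that omits the row from which $d$ was chosen, and put $b_{ij}=(\rho(d-\bar a_{ij}),e_{ij})$. The original rows indexed by $S$ are mutually indiscernible over $d$, so the rows $(b_{ij})_{j\in\Zz}$ with $i\in S$ are mutually indiscernible. By Lemma \ref{L:clean}(1),
\[
\psi_i(\rho(c-d);b_{ij})\iff j=0\qquad(i\in S,\ |j|<N).
\]
Given $\eta:S\to\{0,\dots,N-1\}$, apply an automorphism shifting each row $i\in S$ by $\eta(i)$. The image of $\rho(c-d)$ realizes $\eta$ on the columns $0,\dots,N-1$. This contradicts the choice of $N$.
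\end{proof}

\begin{corollary}\label{C:sufficient}
If $(K,v)$ satisfies (1)--(5), then $K$ is strongly dependent.
\end{corollary}
\begin{proof}
The field $Kv$ is strongly dependent by Fact \ref{F:basic}. If $p=0$, apply Proposition \ref{P:up}. If $p>0$, the core $(F,\bar v)$ is coprime by Remark \ref{R:core}, and both $\Delta$ and $vK/\Delta$ are strongly dependent by Fact \ref{F:sh}. So $F$ is strongly dependent by Proposition \ref{P:up}. Either $K=F$, or $(K,w)$ has residue characteristic $0$ and the proposition applies again.
\end{proof}

We turn to the necessity of (1)--(5). Case (a) of the next lemma contains Jahnke's \cite[Theorem A]{Jah}, and it also covers the imperfect residue fields treated there by an argument of Scanlon. The equations are variants of the definitions of valuation rings by J.~Robinson and by Ax \cite{Ax65}. Polynomials without residual roots are used in \cite{AnKo, Feh} to define sets lying between $\mm_v$ and $\CO_v$. An external parameter of small positive value removes the gap between these two bounds.

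\begin{lemma}\label{L:external}
Let $(K,v)$ be henselian, and suppose that
\begin{enumerate}
\item[(a)] $Kv$ is not algebraically closed, or
\item[(b)] for some $n\ge2$, $vK$ has no non-zero $n$-divisible convex subgroup.
\end{enumerate}
Then $\CO_v$ is externally definable in the field $K$.
\end{lemma}
\begin{proof}
We may assume that $v$ is non-trivial. In an elementary extension $(K^*,v)$ choose $t$ with $0<v(t)\le\gamma$ for all positive $\gamma\in vK$. In case (b) no interval $(0,\gamma]$ of $vK$ lies in $n(vK)$, so we can also require $v(t)\notin n(vK^*)$.

In case (a), let $H(Y,Z)$ be the homogenization of a monic polynomial over $\CO_v$, of degree $n\ge2$, whose reduction has no root in $Kv$. Then $v(H(y,z))=n\min\{v(y),v(z)\}$ for all $y,z\in K^*$. In case (b), let $H(Y,Z)=Y^n-Z$. We claim that for $x\in K$,
\[
x\in\mm_v\iff K^*\models\exists y\ \ H(y,x^n/t)=y.
\]
Put $z=x^n/t$. If $x\in\mm_v$ then $v(z)>0$. The equation reduces to $Y^n=Y$, which has the simple root $0$, so Hensel's lemma gives a solution.

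If $x\notin\mm_v$ then $v(z)<0$. In case (a), $v(H(y,z))<v(y)$ for every $y$. In case (b), $v(z)$ is not divisible by $n$, whereas $v(y^n-y)=nv(y)$ whenever $v(y^n-y)$ is negative. So there is no solution.

This proves the claim. Finally, a non-zero $x$ lies in $\CO_v$ if and only if $x^{-1}\notin\mm_v$.
\end{proof}

We can now reprove the part of \cite[Theorem 2]{HaHa} that is needed.

\begin{proposition}\label{P:down}
If $K$ is a strongly dependent field and $v$ is a henselian valuation on $K$, then $Kv$ and $vK$ are strongly dependent.
\end{proposition}
\begin{proof}
By Lemma \ref{L:external}(a), $Kv$ is algebraically closed or interpretable in $K^{sh}$. In both cases it is strongly dependent.

Let $\Gamma=vK$. For $n\ge2$ let $\Delta_n$ be its largest $n$-divisible convex subgroup, and let $\pi_n:\Gamma\to\Gamma/\Delta_n$ be the projection. By Lemma \ref{L:external}(b), each valuation $\pi_n\circ v$ is definable in $K^{sh}$. If some $\Delta_n$ is zero we are done, so assume that none is.

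Call a subset of $\Gamma^r$ \emph{coarse} if, for some $n$, it is the preimage of a $K^{sh}$-definable subset of $(\Gamma/\Delta_n)^r$. We may always replace $n$ by a multiple, so coarse sets are closed under boolean operations.

\emph{Claim.} Every $\emptyset$-definable set in the ordered group $\Gamma$ is a boolean combination of coarse sets and sets defined by $\Zz$-linear inequalities.

We must show that such combinations are closed under projection. Give the quantified variable $x$ a common coefficient $m\ge1$, and divide into cases according to the order of the terms in the other variables $\bar y$. It remains to treat
\[
\exists x\,\big(\theta(\pi_nx,\pi_n\bar y)\wedge\lambda(x,\bar y)\big),
\]
where $\theta$ is definable in $K^{sh}$, and $\lambda$ is either $mx=s$ or $s<mx<t$. Here $s$ and $t$ are terms in $\bar y$. In the second case $s<t$, and either bound may be absent. We may assume that $m$ divides $n$. Multiplication by $m$ then maps each coset $\xi$ of $\Delta_n$ onto the coset $m\xi$, which is convex and densely ordered without endpoints. So $\xi$ contains a solution of $\lambda$ if and only if $m\xi=\pi_ns$ in the first case, or $\pi_ns\le m\xi\le\pi_nt$ in the second. Quantifying over $\xi$ instead of $x$ gives a coarse condition on $\bar y$. This proves the claim.

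Suppose now that $\Gamma$ has a pattern of depth $\omega$. In a monster model of the theory of $(K^{sh},v)$, pull it back along $v$ to a pattern in the multiplicative group, with mutually indiscernible rows $I_i$. If $c$ realizes a path, then no $v(I_i)$ is indiscernible over $v(c)$ in the value group.

On the other hand, $K^{sh}$ is strongly dependent, so almost all $I_i$ are indiscernible over $c$ in its language. The divisible hull of the value group is o-minimal, and the $v(I_i)$ are mutually indiscernible in it by quantifier elimination. So almost all $v(I_i)$ are indiscernible over $v(c)$ there. For an $i$ with both properties, $v(I_i)$ is indiscernible over $v(c)$ with respect to coarse sets and linear inequalities. By the claim this is a contradiction.
\end{proof}

The next result, and the method of proof, are Johnson's \cite[\S4.3]{JohnThesis}. See also \cite[Theorem 1.13]{AnKu} for the use of saturation.

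\begin{proposition}\label{P:core}
Let $K$ be an infinite strongly dependent field and $v$ a henselian valuation with $p>0$. Then the core $(F,\bar v)$ is coprime, or else it has characteristic $0$, value group $\Zz$ and finite residue field.
\end{proposition}
\begin{proof}
If $\ch K=p$ this is Fact \ref{F:KSW}, so let $\ch K=0$. Let $(K^*,v)$ be an $\aleph_1$-saturated elementary extension, with core $F^*$ of value group $\Delta^*$. Let $\Delta^-$ be the largest convex subgroup of $\Delta^*$ omitting $v(p)$. It determines a henselian valuation $u$ on $F^*$ whose value group $A=\Delta^*/\Delta^-$ is archimedean; we regard $A$ as a subgroup of $\Rr$. The residue field $k$ of $u$ has characteristic $p$ and carries a valuation with value group $\Delta^-$ and residue field $K^*v$. Both $F^*$ and $k$ are strongly dependent, by Proposition \ref{P:down}.

\emph{Case 1: $A$ is dense.} By saturation, a decreasing sequence of non-empty open intervals of $vK^*$ has a common point. Lifting intervals of $A$ that shrink to a given real number gives $A=\Rr$. Lifting intervals $(0,\varepsilon_i)$ with $\varepsilon_i\to0$ gives $\Delta^-\ne0$, so $k$ is infinite. A pseudo-Cauchy sequence in $(F^*,u)$ has a cofinal subsequence of length $\omega$. A lift of this subsequence has a pseudo-limit in $K^*$ by saturation, and its residue is a pseudo-limit in $F^*$. So $u$ is defectless, by Fact \ref{F:Kap}(1).

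Since $A$ is divisible, Fact \ref{F:KSW} for $k$ now shows that all finite extensions of $F^*$ have degree prime to $p$. By Hensel's lemma, an element of $F^*$ algebraic over $F$ lifts to an element of $K^*$ algebraic over $K$, that is, to an element of $K$. So $F$ is relatively algebraically closed in $F^*$, and $(F,\bar v)$ is coprime.

\emph{Case 2: $A\cong\Zz$.} If $k$ is finite then $\Delta^-=0$. Hence $\Delta\subseteq\Delta^*\cong\Zz$ and $Kv\subseteq k$, which is the second alternative.

Suppose that $k$ is infinite, and so perfect. Let $\pi$ be a uniformizer of $u$, and let $T_n=\{y^{p^n}:y\in\CO_u\}$. For $i\ge1$, elements of $\CO_u$ congruent modulo $\pi^i$ have $p$-th powers congruent modulo $\pi^{i+1}$. So each element of $k$ has a lift in $T_n$, unique modulo $\pi^{n+1}$. Every $x\in\CO_u$ can therefore be written as
\[
x\equiv t_0+t_1\pi+\dots+t_n\pi^n\pmod{\pi^{n+1}},\qquad t_i\in T_n,
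\]
and $x$ determines the residues of the $t_i$. Let $d_n(x)$ be the residue of $t_n$. Since $T_n\subseteq T_i$ for $i\le n$, the residue of $t_i$ is $d_i(x)$. Thus $(d_0,\dots,d_n):\CO_u\to k^{n+1}$ is onto for every $n$. By compactness, the formulas $d_n(x)=y$ give a pattern of depth $\omega$ in the theory of $(F^*,u)$. But $u$ is externally definable by Lemma \ref{L:external}(b), so this contradicts Fact \ref{F:sh}.
\end{proof}

For the second alternative we use the model completeness of $p$-adically closed fields.

\begin{fact}[{\cite[Theorems 3.1 and 5.1]{PrRo}}]\label{F:padic}
A henselian valued field of characteristic $0$ with value group $\Zz$ and finite residue field is an elementary substructure of its completion, which is a finite extension of $\Qq_p$.
\end{fact}

The following completes the proof of Theorem \ref{T:main}. As in \cite{HHJ}, the conjecture is applied to a residue field with no non-trivial henselian valuation.

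\begin{proposition}
Conjecture \ref{Shelah} implies Conjecture \ref{NewConj}.
\end{proposition}
\begin{proof}
Fields satisfying (1)--(5) are infinite, and they are strongly dependent by Corollary \ref{C:sufficient}. Conversely, let $K$ be infinite and strongly dependent. It is perfect by Fact \ref{F:KSW}.

A valuation ring of $K$ is henselian if and only if every polynomial $X^n+X^{n-1}+a_{n-2}X^{n-2}+\dots+a_0$ with all $a_i$ in the maximal ideal has a root in $K$ \cite[Theorem 4.1.3]{EnPr}. The intersection of a chain of henselian valuation rings is therefore henselian, its maximal ideal being the union of theirs. By Zorn's lemma there is a minimal henselian valuation ring $\CO_v$. Then $Kv$ has no non-trivial henselian valuation. By Proposition \ref{P:down} and Conjecture \ref{Shelah}, $Kv$ is finite, real closed or algebraically closed.

Conditions (1) and (4) hold for $v$ and all its coarsenings, by Proposition \ref{P:down}. If $p=0$, then $v$ also satisfies (2), (3) and (5). If $p>0$ and the core is coprime, then (2) and (5) hold by Remark \ref{R:core}. In this case $Kv$ has no extension of degree $p$, so it is not finite, and (3) holds too.

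In the remaining case, Proposition \ref{P:core} and Fact \ref{F:padic} show that $Kw$ has the theory of a finite extension of $\Qq_p$. Then $w$ has residue characteristic $0$ and satisfies (1)--(5).
\end{proof}

The consequence for dp-rank drawn in \cite{HHJ} follows in the same way. Here, and only here, we quote the theorem that strongly dependent ordered abelian groups have finite dp-rank \cite[Theorem 1]{HaHa}.

\begin{corollary}
Under Conjecture \ref{Shelah}, the dp-rank of any strongly dependent field is finite.
\end{corollary}
\begin{proof}
In Proposition \ref{P:up}, suppose that $vK$ and $Kv$ have finite dp-rank. Then for some $n$ the structure $R$ has no pattern of depth $n$ in the variable $z$. The same proof shows that $K$ has no pattern of depth $2n$ in one variable. Now argue as in Corollary \ref{C:sufficient}, with the valuation supplied by Theorem \ref{T:main}.
\end{proof}

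\end{document}
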